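\documentclass[11pt,leqno]{article}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}

\begin{document}

\begin{center}
{\Large\bf A Calculus Proof of the Fill--Janson Characterization
of the Quicksort Fixed Points\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3ex}

\begin{center}
{\sl ABSTRACT}
\end{center}

\begin{small}
Fill and Janson proved that the fixed points of the {\tt Quicksort}
transformation are exactly the convolutions of the limiting {\tt Quicksort} law
with Cauchy laws. We give a short proof that uses only calculus and the basic
properties of characteristic functions. The Cauchy parameters are chosen to make
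two characteristic functions agree at a single point near the origin. One
estimate then shows that the functions agree up to that point, and a second that
they agree everywhere.
\smallskip
\par\noindent
{\em AMS\/} 2020 {\em subject classifications.\/} Primary 68W40;
secondary 60E05, 60E10, 45G10.
\medskip
\par\noindent
{\em Key words and phrases.\/} {\tt Quicksort}, fixed point, Cauchy
distribution, characteristic function, integral equation.
\medskip
\par\noindent
\end{small}

\section{Introduction, motivation, and summary}
\label{intro}

For a probability measure~$\nu$ on~$\RR$, take independent random variables
$Z, Z^* \sim \nu$ and $U \sim \mbox{unif}(0,1)$, and write $T\nu$ for the law of
$$
U Z + (1-U) Z^* + g(U), \qquad g(u) := 2u \ln u + 2(1-u)\ln(1-u) + 1.
$$
The map~$T$ is the {\tt Quicksort} transformation. Observe that~$g$ is bounded
and that $g(1-u) = g(u)$.

R\"osler~\cite{Roesler} proved that~$T$ has exactly one fixed point~$\mu$ with
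mean zero and finite variance. He also identified~$\mu$ as the limit law of
$(C_n - \EE C_n)/n$, where~$C_n$ counts the comparisons that {\tt Quicksort}
makes on~$n$ keys. We need only the fact that~$\mu$ is a fixed point with mean
zero.

For $m \in \RR$ and $\sigma \geq 0$, let Cauchy$(m,\sigma)$ be the law with
characteristic function $e^{imt - \sigma|t|}$, so that point masses are included.
Our aim is a simple proof of the following theorem and its corollary, both due
to Fill and Janson~\cite{FJ}.

\begin{theorem}
\label{T:char}
A probability measure~$\nu$ on~$\RR$ satisfies $T\nu = \nu$ if and only if
$$
\nu = \mu * \mbox{\rm Cauchy}(m,\sigma)
$$
for some $m \in \RR$ and $\sigma \geq 0$. Different pairs $(m,\sigma)$ give
different fixed points.
\end{theorem}

\begin{corollary}
\label{C:mean}
If $T\nu = \nu$ and~$\nu$ has finite mean equal to~$0$, then $\nu = \mu$.
\end{corollary}

The difficulty is that no moments are assumed, so that the characteristic
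function~$\psi$ of a fixed point is at first known only to be continuous. The
proof in~\cite{FJ} reads $\beta = im - \sigma$ from the expansion
$\psi(t) = 1 + \beta t + o(t)$ as $t \downarrow 0$, which it reaches by
successive substitutions through the bound $\psi(t) - 1 = O(t^{2/3})$. It then
proves a limit theorem for iterates of the homogeneous transformation, builds a
coupling by a tightness argument, and applies the coupling twice.

Later work has pursued generality. R\"uschendorf~\cite{Ru} related the fixed
points of inhomogeneous smoothing transformations to those of homogeneous ones.
Alsmeyer and Meiners~\cite{AM}, building on~\cite{Caliebe} and~\cite{ABM}, found
all fixed points on the line for a large class of such transformations, and
recovered Theorem~\ref{T:char} as their Corollary~2.4. Their proof uses
multiplicative martingales, random L\'evy measures, and general branching
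processes. See~\cite{MM} for complex weights.

The idea of this note is not to look for a derivative at~$0$. We take a small
$\tau > 0$ and \emph{define}~$\beta$ by
$$
\psi(\tau) = e^{\beta\tau}\phi(\tau),
$$
where~$\phi$ is the characteristic function of~$\mu$. We need no estimate
of~$\beta$ itself, only that $\beta\tau$ is small, and continuity gives that.
With this choice the successive substitutions, the limit theorem, and the
couplings all become unnecessary. The argument does exploit the uniform law
of~$U$, and it is not a substitute for the general theory of~\cite{AM}.

Several ingredients have earlier sources, although none of the following results
is assumed. The differential equation in the proof of Lemma~\ref{L:three} is, up
to a change of unknown, the one solved in \cite[Proposition~2.2]{FJ}. Matching
an unknown solution at one point with a member of a known family is a device
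from the method of intensively monotone operators of Kakosyan, Klebanov, and
Melamed~\cite{KKM}. That method relies on order; our functions are
complex-valued, and we use a norm estimate instead. Our last step is
R\"osler's~\cite{Roesler} contraction, written in the Fourier metric of Gabetta,
Toscani, and Wennberg~\cite{GTW}. Finally, equation~\eqref{fix} below has the
form of a generalized autoconvolution equation of the third kind; existence and
uniqueness for equations of that type are studied in~\cite{BW} and~\cite{JW}.

Section~\ref{inteq} gives a linear equation for $\psi(t) - e^{\beta t}\phi(t)$.
In Section~\ref{near} we show that, for a suitable~$\beta$, this difference
vanishes near~$0$. In Section~\ref{main} we deduce that it vanishes for all
$t \geq 0$.

\section{An integral equation for the difference}
\label{inteq}

A characteristic function is determined by its values on $[0,\infty)$, and from
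now on $t \geq 0$. Conditioning on~$U$ shows that a law with characteristic
function~$\psi$ is fixed by~$T$ if and only if
\begin{equation}
\label{fix}
\psi(t) = \int_0^1 \psi(ut)\,\psi((1-u)t)\,e^{itg(u)}\,du, \qquad t \geq 0.
\end{equation}
In particular~$\phi$ solves~\eqref{fix}. Since
$e^{\beta ut} e^{\beta(1-u)t} = e^{\beta t}$, so does
$$
\phi_\beta(t) := e^{\beta t}\phi(t)
$$
for every $\beta \in \CC$, whether or not~$\phi_\beta$ comes from a probability
measure. Because~$\mu$ has mean zero, for each fixed~$\beta$ we have
\begin{equation}
\label{slope}
\phi_\beta(t) = 1 + \beta t + o(t) \quad \mbox{as $t \downarrow 0$}.
\end{equation}

\begin{lemma}
\label{L:diff}
Let~$\psi$ be the characteristic function of a fixed point of~$T$, let
$\beta \in \CC$, and put $d := \psi - \phi_\beta$. Then
\begin{equation}
\label{lin}
d(t) = \int_0^1 k(t,u)\,d(ut)\,du, \qquad t \geq 0,
\end{equation}
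where
$$
k(t,u) := \big[\psi((1-u)t) + \phi_\beta((1-u)t)\big]\,e^{itg(u)}.
$$
\end{lemma}

\begin{proof}
Subtracting~\eqref{fix} for~$\phi_\beta$ from~\eqref{fix} for~$\psi$ gives
$$
d(t) = \int_0^1 \big[d(ut)\,\psi((1-u)t) + \phi_\beta(ut)\,d((1-u)t)\big]\,
e^{itg(u)}\,du.
$$
Replace~$u$ by $1-u$ in the second term and use the symmetry of~$g$.
\end{proof}

\section{Behavior of the difference near~$0$}
\label{near}

For small~$t$ the kernel~$k$ is close to~$2$. The continuous solutions of
$d(t) = 2\int_0^1 d(ut)\,du$ are the multiples of~$t$, and the condition
$d(\tau) = 0$ leaves only the zero solution. The next lemma makes this
quantitative. In this section $\|\cdot\|$ is the maximum norm on $[0,\tau]$.

\begin{lemma}
\label{L:three}
Let $\tau > 0$, let $d : [0,\tau] \to \CC$ be continuous with $d(\tau) = 0$, and
put
$$
b(t) := d(t) - 2\int_0^1 d(ut)\,du.
$$
Then $\|d\| \leq 3\|b\|$.
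\end{lemma}

\begin{proof}
For $0 < t \leq \tau$ let $H(t) := t^{-2}\int_0^t d(s)\,ds$. Then
$$
d(t) = b(t) + 2tH(t)
\qquad \mbox{and} \qquad
H'(t) = \frac{d(t) - 2tH(t)}{t^2} = \frac{b(t)}{t^2}.
$$
The first identity at $t = \tau$ gives $H(\tau) = -b(\tau)/(2\tau)$. Integrating
the second from~$t$ to~$\tau$, we get
$$
|H(t)| \leq \frac{\|b\|}{2\tau} + \|b\|\left(\frac1t - \frac1\tau\right)
\leq \frac{\|b\|}{t}.
$$
Hence $|d(t)| \leq |b(t)| + 2t|H(t)| \leq 3\|b\|$ on $(0,\tau]$, and by
continuity also at~$0$.
\end{proof}

\begin{proposition}
\label{P:local}
Let~$\psi$ be the characteristic function of a fixed point of~$T$. There are
$\tau > 0$ and $\beta \in \CC$ such that $\psi = \phi_\beta$ on $[0,\tau]$.
\end{proposition}

\begin{proof}
Both~$\psi$ and~$\phi$ are continuous and equal~$1$ at~$0$. So for all small
$\tau > 0$ we can use the principal logarithm to define
$$
\beta = \beta(\tau) := \frac1\tau \log\frac{\psi(\tau)}{\phi(\tau)},
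$$
and $\tau\beta(\tau) \to 0$ as $\tau \downarrow 0$. With~$d$ and~$k$ as in
Lemma~\ref{L:diff} for this~$\beta$, we have $d(\tau) = 0$.

As $\tau \downarrow 0$, each of the four quantities
$$
\psi((1-u)t), \qquad \phi((1-u)t), \qquad e^{\beta(\tau)(1-u)t}, \qquad e^{itg(u)}
$$
tends to~$1$, uniformly over $0 \leq t \leq \tau$ and $0 < u < 1$. (For the
third, the exponent has modulus at most $|\tau\beta(\tau)|$.) We can therefore
fix~$\tau$, and with it~$\beta$, so that $|k(t,u) - 2| \leq \frac14$ for all
such~$t$ and~$u$. By~\eqref{lin}, the function~$b$ of Lemma~\ref{L:three} then
satisfies
$$
|b(t)| = \left|\int_0^1 [k(t,u) - 2]\,d(ut)\,du\right| \leq \tfrac14\|d\|,
\qquad 0 \leq t \leq \tau.
$$
That lemma gives $\|d\| \leq \frac34\|d\|$, so $\|d\| = 0$.
\end{proof}

\section{Proof of the main theorem}
\label{main}

\begin{proof}[Proof of Theorem~\ref{T:char}]
If $\beta = im - \sigma$ with $m \in \RR$ and $\sigma \geq 0$, then~$\phi_\beta$
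is the characteristic function of $\mu * \mbox{Cauchy}(m,\sigma)$ on
$[0,\infty)$. It solves~\eqref{fix}, so this law is a fixed point.
By~\eqref{slope}, the law determines~$\beta$, and hence $(m,\sigma)$.

Conversely, let~$\nu$ be a fixed point with characteristic function~$\psi$, and
take~$\tau$ and~$\beta$ from Proposition~\ref{P:local}. Write
$\beta = im - \sigma$ with~$m$ and~$\sigma$ real. By~\eqref{slope},
$$
1 \geq \operatorname{Re}\psi(t) = 1 - \sigma t + o(t)
\quad \mbox{as $t \downarrow 0$},
$$
so $\sigma \geq 0$. Thus $|\phi_\beta| \leq 1$, and in Lemma~\ref{L:diff} we have
$|d| \leq 2$ and $|k| \leq 2$ everywhere. Since~$d$ vanishes on $[0,\tau]$,
$$
K := \sup_{t > 0}\frac{|d(t)|}{t^2} \leq \frac{2}{\tau^2} < \infty.
$$
Now~\eqref{lin} gives
$$
|d(t)| \leq 2\int_0^1 K(ut)^2\,du = \tfrac23 K t^2, \qquad t > 0.
$$
Therefore $K \leq \frac23 K$, and $K = 0$. This means that $\psi = \phi_\beta$ on
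$[0,\infty)$, that is, $\nu = \mu * \mbox{Cauchy}(m,\sigma)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:mean}]
By the theorem, the characteristic function of~$\nu$ is some~$\phi_\beta$ on
$[0,\infty)$. Since~$\nu$ has mean zero, $\phi_\beta(t) = 1 + o(t)$,
and~\eqref{slope} forces $\beta = 0$.
\end{proof}

\end{document}
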